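\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\wtts}{\overset{2,2}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\allowdisplaybreaks[4]

\title[Space-time homogenization by renormalization]
{Space-time homogenization for nonlinear diffusion:
a short proof by renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the \emph{space-time homogenization
theorem} of Akagi and Oka for fast diffusion and porous medium equations,
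including the characterization of the homogenized matrix by cell problems.
The known proofs need a uniform estimate for the gradient of the solution,
in addition to the energy estimate for the gradient of its $p$-th power, and
then compare two correctors. Here the usual oscillating test function is
multiplied by a bounded function of the solution. This yields the cell
problem directly wherever the limit is nonzero, and a truncation estimate
shows that the corrector vanishes elsewhere. The second gradient estimate and
the second corrector are not needed. As a result, one argument covers every
exponent $p>0$ and solutions of either sign.
\end{abstract}

\maketitle

\section{Introduction and main results}

\emph{Periodic homogenization} replaces a medium having a fine periodic
structure by a uniform medium with the same large-scale behavior. For the
model equation $-\dv(a(\frac x\e)\nabla u_\e)=f$, the uniform medium is
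described by a constant \emph{homogenized matrix}, which is computed from an
elliptic \emph{cell problem} on the torus. A convenient way to justify this is
the \emph{two-scale convergence} of Nguetseng~\cite{Ng} and Allaire~\cite{Al}.

For linear diffusion with a coefficient $a(\frac x\e,\frac t{\e^r})$, there are
three different cell problems, according as $r<2$, $r=2$ or $r>2$. They go back
to Bensoussan, Lions and Papanicolaou~\cite{BLP}, and Holmbom~\cite{Ho} derived
them by two-scale convergence. Degenerate nonlinear equations with $r=1$ were
studied by Nandakumaran and Rajesh~\cite{NR}.

Let $\Omega\subset\R^N$ be a smooth bounded domain, $I=(0,T)$,
$Q=\Omega\times I$ and $0<p,r<+\infty$. Akagi and Oka~\cite{AO1} considered the
Cauchy-Dirichlet problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\partial_tu_\e=\dv\left(a(\tfrac x\e,\tfrac t{\e^r})\nabla v_\e\right)+f_\e,
\quad v_\e=|u_\e|^{p-1}u_\e &&\text{in } Q,\\
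&v_\e=0 &&\text{on } \partial\Omega\times I,\\
&u_\e(\cdot,0)=u^0 &&\text{in } \Omega.
\end{aligned}
\right.
\end{equation}
This is a \emph{fast diffusion equation} (FDE) if $p<1$ and a \emph{porous
medium equation} (PME) if $p>1$. Their main results are a homogenization
theorem for all $p$ and a characterization of the homogenized matrix for $p<2$
\cite[Theorems 1.3 and 1.4]{AO1}. In particular, they found that for $r=2$ the
cell problem involves the limit of the solutions. In~\cite{AO2} they extended
the characterization to $p\geq2$ for $f_\e=0$ and $u^0\geq0$, with a further
positivity condition on $u^0$ if $p\geq3$. The corrector results of
Oka~\cite{Oka} build on these two papers.

Our aim is to prove the two main theorems of~\cite{AO1} by a simpler argument.
We let $\e$ run through a sequence in $(0,1]$ tending to zero and assume the
following (see also Notation below).
\begin{itemize}
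\item[(H1)] The matrix field $a=a(y,s)$ is measurable on $Y=\T^N\times\T$, and
there is $\lambda>0$ such that $a\xi\cdot\xi\geq\lambda|\xi|^2$ and
$|a\xi|\leq|\xi|$ for all $\xi\in\R^N$.
\item[(H2)] $u^0\in L^2(\Omega)\cap L^{p+1}(\Omega)$.
\item[(H3)] $f_\e\to f$ weakly in $L^2(I;H^{-1}(\Omega))$. Each $f_\e$ belongs
to $L^1(I;L^2(\Omega))$, and $(f_\e)$ is bounded in this space if $p<1$.
\end{itemize}

\begin{defi}[Weak solution]\label{D:sol}
We call $u_\e\in W^{1,2}(I;H^{-1}(\Omega))\cap L^{p+1}(Q)$ a \emph{weak
solution} of \eqref{eq} if $v_\e\in L^2(I;H^1_0(\Omega))$, the differential
equation holds in $L^2(I;H^{-1}(\Omega))$, and $u_\e(0)=u^0$ in
$H^{-1}(\Omega)$.
\end{defi}

In~\cite{AO1} it is also assumed that $a$ is symmetric and that $a$ and $f_\e$
are weakly differentiable in time, so that \eqref{eq} is well posed. We work
from Definition~\ref{D:sol} alone and do not need these assumptions.

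\begin{thm}[Homogenization theorem]\label{T:hom}
Let $0<p,r<+\infty$, assume {\rm(H1)--(H3)}, and let $u_\e$ be weak solutions
of \eqref{eq}. Then there are
\[
u_0\in W^{1,2}(I;H^{-1}(\Omega))\cap L^\infty(I;L^{p+1}(\Omega))
\cap C_{\rm w}(\overline I;L^2(\Omega)),\qquad z\in L^2(Q;\cV),
\]
where $\cV=L^2(0,1;H^1_{\rm per}(\square)/\R)$, such that, with
$v_0=|u_0|^{p-1}u_0$ and along a subsequence,
\begin{alignat}{2}
v_\e&\to v_0 &\quad&\text{weakly in } L^2(I;H^1_0(\Omega)),\label{c1}\\
u_\e&\to u_0 &&\text{in } L^\rho(I;L^{p+1}(\Omega)),\ 1\leq\rho<+\infty,
\label{c2}\\
a(\tfrac x\e,\tfrac t{\e^r})\nabla v_\e&\wtts a\,(\nabla v_0+\nabla_yz)
&&\text{in } [L^2(Q\times Y)]^N.\label{c3}
\end{alignat}
Here $\wtts$ is two-scale convergence {\rm(}Definition~\ref{D:ts}{\rm)}.
The limit satisfies
\begin{equation}\label{homeq}
\partial_tu_0=\dv j_{\rm hom}+f\ \text{ in } L^2(I;H^{-1}(\Omega)),
\qquad u_0(0)=u^0,
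\end{equation}
with the flux
$j_{\rm hom}=\int_Ya\,(\nabla v_0+\nabla_yz)\,dyds\in[L^2(Q)]^N$.
\end{thm}

The second theorem identifies $z$ and $j_{\rm hom}$. To state it, put
\[
\mu_0(x,t)=\tfrac1p|u_0(x,t)|^{1-p}.
\]
On the set $[u_0=0]$ this means $0$ if $p<1$, $1$ if $p=1$, and $+\infty$ if
$p>1$.

\begin{thm}[Characterization of homogenized matrices]\label{T:mat}
In the setting of Theorem~\ref{T:hom}, assume also that $(f_\e)$ is bounded in
$L^1(Q)$. Let $u_0$ and $z\in L^2(Q;\cV)$ satisfy \eqref{c1}--\eqref{c3} along
some subsequence. Then
\begin{equation}\label{rep}
z=\sum_{k=1}^N(\partial_{x_k}v_0)\Phi_k,\quad
j_{\rm hom}=a_{\rm hom}\nabla v_0,\quad
a_{\rm hom}e_k:=\int_Ya\,(\nabla_y\Phi_k+e_k)\,dyds,
\end{equation}
where $\Phi_1,\dots,\Phi_N$ are given as follows.
\begin{description}
\item[\rm(i)] If $0<r<2$, then $\Phi_k=\Phi_k(y,s)$ is the unique weak solution
in $\cV$ of
\begin{equation}\label{cell1}
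-\dv_y\left(a\,[\nabla_y\Phi_k+e_k]\right)=0\ \text{ in } \T^N\times\T.
\end{equation}
\item[\rm(ii-FDE)] If $r=2$ and $p\leq1$, then $\Phi_k(x,t,\cdot,\cdot)$ is the
unique weak solution in $\cV$ of the time-periodic problem
\begin{equation}\label{cell2}
\mu_0(x,t)\,\partial_s\Phi_k=\dv_y\left(a\,[\nabla_y\Phi_k+e_k]\right)
\ \text{ in } \T^N\times\T.
\end{equation}
\item[\rm(ii-PME)] If $r=2$ and $p>1$, then $\Phi_k=0$ on $[u_0=0]$ and
$\Phi_k=p|u_0|^{p-1}\Psi_k$ on $[u_0\neq0]$, where $\Psi_k(x,t,\cdot,\cdot)$ is
the unique weak solution in $\cV$ of
\begin{equation}\label{cell2p}
\partial_s\Psi_k=\dv_y\left(a\,[p|u_0(x,t)|^{p-1}\nabla_y\Psi_k+e_k]\right)
\ \text{ in } \T^N\times\T.
\end{equation}
\item[\rm(iii)] If $r>2$, then $\Phi_k=\Phi_k(y)$ is the unique weak solution in
$H^1_{\rm per}(\square)/\R$ of
\begin{equation}\label{cell3}
-\dv_y\Bigl(\Bigl(\int_0^1a(y,s)\,ds\Bigr)[\nabla_y\Phi_k+e_k]\Bigr)=0
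\ \text{ in } \T^N.
\end{equation}
\end{description}
For $r\neq2$, the matrix $a_{\rm hom}$ is constant, the pair $(u_0,z)$ is
unique, and the whole sequence converges. For $r=2$, one has
$\Phi_k\in L^\infty(Q;\cV)$ and
\begin{equation}\label{reg}
\mu_0\Phi_k\in L^\infty(S;W^{1,2}(J;V^*)),\qquad
\mu_0^{1/2}\Phi_k\in L^\infty(S;C(\overline J;L^2(\square)/\R))
\end{equation}
for each measurable $S\subset Q$ on which $\mu_0$ is bounded. If $\Phi_k$ is
replaced by $\Phi_k-\int_0^1\Phi_k\,ds$, then \eqref{reg} holds with
$S=[\mu_0<+\infty]$.
\end{thm}

\begin{rmk}[Comparison with the original statements]\label{R:comp}
\
\begin{enumerate}
\item[(i)] Theorem~1.4 of~\cite{AO1} assumes $p<2$, $u^0\in L^{3-p}(\Omega)$
and a bound for $(f_\e)$ in $L^1(I;L^{3-p}(\Omega))$. Theorem~\ref{T:mat} keeps
only the weaker bound in $L^1(Q)$. It also needs none of the sign conditions
of~\cite{AO2}.
\item[(ii)] Two side assertions on regularity in the 2020 preprint~\cite{AO1}
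are false as printed, and we have adjusted them. The first is
$u_0\in W^{1,\infty}_{\rm loc}((0,T];H^{-1}(\Omega))$. We omit it, as do the
restatements in~\cite{AO2,Oka}. The second amounts to \eqref{reg} on all of
$[\mu_0<+\infty]$ without subtracting the mean in $s$. Counterexamples to both
are given in Appendix~\ref{A:ex}.
\item[(iii)] The other results of~\cite{AO1}, on well-posedness, on strong
convergence with correctors and on qualitative properties of $a_{\rm hom}$, are
outside the scope of this paper and are not used.
\end{enumerate}
\end{rmk}

The difficulty in Theorem~\ref{T:mat} is that the energy controls
$\nabla v_\e$, whereas the time derivative acts on $u_\e$. In~\cite{AO1} this is
resolved by proving an $L^2$ bound for $\nabla u_\e$, justifying the chain rule
between $\nabla u_\e$ and $\nabla v_\e$, extracting a second corrector from
$\nabla u_\e$, and relating it to $z$ (Lemmas 4.1(iv), 4.2, 4.5, 5.2 and 5.4
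there). The proof in~\cite{AO2} follows the same plan with a local bound. This
bound is the source of the restrictions in both papers. It fails for
sign-changing solutions when $p\geq2$ (see~\cite[\S3]{AO2}).

We dispense with all of these steps. Multiplying the equation by
$h(v_\e)=v_\e e^{-v_\e^2}$ gives
\begin{equation}\label{idea}
\partial_tH(v_\e)
-\dv\left(h(v_\e)\,a(\tfrac x\e,\tfrac t{\e^r})\nabla v_\e\right)
=\text{a term bounded in } L^1(Q),
\end{equation}
where $H$ is a Lipschitz $C^1$ function for every $p>0$. So the energy now
controls the gradient of the quantity under the time derivative. Cell problems
are obtained from test functions of size $O(\e)$, and against these the
right-hand side of \eqref{idea} disappears in the limit. We thus get the cell
problem multiplied by $h(v_0)$, which determines $z$ on $[u_0\neq0]$. On
$[u_0=0]$, a truncation estimate shows that $\nabla v_0$ and $z$ both vanish.

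The tools themselves are known. Identities like \eqref{idea} define
\emph{renormalized solutions} (see Blanchard and Murat~\cite{BM}, and Carrillo
and Wittbold~\cite{CW}), and their proof by convexity goes back to Alt and
Luckhaus~\cite{AL}. The truncation estimate comes from the theory of equations
with $L^1$ data (see Boccardo and Gallou\"et~\cite{BG}). Renormalized and
entropy formulations have been used in other homogenization problems, e.g., by
Murat~\cite{Mu} and by Frid and Silva~\cite{FS}. The oscillating test functions,
and the device of writing a function of zero mean as a divergence, are as
in~\cite{Ho,AO1}. The use of Ascoli's theorem in $H^{-1}(\Omega)$
follows~\cite{AO1}. Our contribution is to identify $z$ by means of
Lemmas~\ref{L:nonzero} and~\ref{L:zero}.

\bigskip
\noindent
{\bf Structure of the paper.}
Section~\ref{S:pre} collects the linear facts on two-scale convergence and cell
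problems. Section~\ref{S:est} proves the renormalized equation and derives
compactness from it. Theorems~\ref{T:hom} and~\ref{T:mat} are proved in
Section~\ref{S:pf}. The regularity of $\Phi_k$ for $r=2$, which concerns only
the linear cell problem, is checked in Appendix~\ref{A:reg}.
Appendix~\ref{A:ex} is not needed for the proofs.

\medskip
\noindent
{\bf Notation.}
\begin{itemize}
\item $\square=(0,1)^N$, $J=(0,1)$, $\T^N=\R^N/\Z^N$ and $\T=\R/\Z$. The vectors
$e_1,\dots,e_N$ form the standard basis of $\R^N$. For a function $g$ on
$Y=\T^N\times\T$ we write $g^\e(x,t)=g(\frac x\e,\frac t{\e^r})$.
\item The suffix $/\R$ indicates zero mean over $\square$. The space
$V=H^1_{\rm per}(\square)/\R$ has the norm $\|\nabla_y\cdot\|_{L^2(\square)}$
and the dual $V^*$, and $\cV=L^2(J;V)$.
\item $\cP$ is the space of real trigonometric polynomials on $Y$ with zero mean
in $y$ for every $s$. It has a countable basis and is dense in $\cV$.
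\item $\sigma^{[q]}=|\sigma|^{q-1}\sigma$ and
$T_\delta(\sigma)=\max\{-\delta,\min\{\sigma,\delta\}\}$ for $\sigma\in\R$ and
$q,\delta>0$.
\item $H^1_0(\Omega)$ has the norm $\|\nabla\cdot\|_{L^2(\Omega)}$, and
$\langle\cdot,\cdot\rangle$ is the pairing of $H^{-1}(\Omega)$ with
$H^1_0(\Omega)$. The symbol $C_{\rm w}$ refers to weakly continuous functions.
\item $[u_0=0]$ stands for $\{(x,t)\in Q\colon u_0(x,t)=0\}$, and so on.
Lebesgue measure is often omitted from integrals. Constants $C$ do not depend
on $\e$.
\end{itemize}

\section{Preliminaries}\label{S:pre}

\subsection{Weak space-time two-scale convergence}

\begin{defi}[Two-scale convergence]\label{D:ts}
For a bounded sequence $(w_\e)$ in $L^2(Q)$ and $w\in L^2(Q\times Y)$, we write
$w_\e\wtts w$ if
\begin{equation}\label{ts}
\int_Qw_\e\,\varphi\,g^\e\to\int_{Q\times Y}w\,\varphi\,g
\end{equation}
for all products $\varphi=\phi(x)\psi(t)\in C^\infty_{\rm c}(Q)$ and
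$g=b(y)c(s)\in C^\infty(Y)$.
\end{defi}

The only result we quote from homogenization theory is the basic compactness
theorem: \emph{every bounded sequence in $L^2(Q)$ has a two-scale convergent
subsequence} (see~\cite{Ng,Al} and, for the present scaling,
\cite[Theorem 2.3]{Ho}). The next lemma is also standard, but we include its
proof.

\begin{lem}[Products and gradients]\label{L:ts}
\
\begin{enumerate}
\item[(i)] If $w_\e\wtts w$, $\varphi_\e\to\varphi$ in $L^2(Q)$ and
$g\in L^\infty(Y)$, then
$\int_Qw_\e\varphi_\e g^\e\to\int_{Q\times Y}w\varphi g$.
\item[(ii)] If $v_\e\to v_0$ weakly in $L^2(I;H^1_0(\Omega))$ and strongly in
$L^1(Q)$, then $\nabla v_\e\wtts\nabla v_0+\nabla_yz$ along a subsequence, for
some $z\in L^2(Q;\cV)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Covering $Q$ by period cells gives
$\|g^\e\|_{L^2(Q)}\leq C\|g\|_{L^2(Y)}$. Hence \eqref{ts} extends by density to
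all $g\in L^2(Y)$. For a fixed bounded $g$, both sides of \eqref{ts} are bounded
by $C\|\varphi\|_{L^2(Q)}$. So \eqref{ts} extends to all $\varphi\in L^2(Q)$,
and $\varphi$ may be replaced by $\varphi_\e$ on the left.

(ii) Take a subsequence with $\nabla v_\e\wtts U$. Let
$\varphi\in C^\infty_{\rm c}(Q)$, and let $B$ be an $\R^N$-valued trigonometric
polynomial on $Y$ with $\dv_yB=0$. By the Riemann-Lebesgue lemma,
\[
\int_Q\varphi\,\nabla v_\e\cdot B^\e=-\int_Qv_\e\nabla\varphi\cdot B^\e
\to-\int_{Q\times Y}v_0\nabla\varphi\cdot B
=\int_{Q\times Y}\varphi\,\nabla v_0\cdot B.
\]
Thus, for a.e.\ $(x,t)$, the field $U-\nabla v_0$ is orthogonal in $[L^2(Y)]^N$
to every such $B$. This says that its Fourier coefficient of index
$(m,\ell)\in\Z^N\times\Z$ is a multiple of $m$. Hence $U-\nabla v_0=\nabla_yz$
with $z(x,t)\in\cV$. Since $\nabla_y\colon\cV\to[L^2(Y)]^N$ is an isometry, we
have $z\in L^2(Q;\cV)$.
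\end{proof}

\subsection{Cell problems}

All the cell problems belong to one family. Let $\xi\in\R^N$. For
$0\leq\mu<+\infty$, we say that $\Phi\in\cV$ solves $({\rm C}_{\mu,\xi})$ if
\begin{equation}\label{cell}
\int_Ya\,(\xi+\nabla_y\Phi)\cdot\nabla_y\eta=\mu\int_Y\Phi\,\partial_s\eta
\quad\text{for all }\eta\in\cP.
\end{equation}
We say that $\Phi\in\cV$ solves $({\rm C}_{\infty,\xi})$ if $\Phi$ is
independent of $s$ and the left-hand side of \eqref{cell} vanishes for all
$\eta\in\cP$ independent of $s$. For $\xi=e_k$, the choices $\mu=0$,
$\mu=\mu_0(x,t)$ and $\mu=+\infty$ give the weak forms of \eqref{cell1},
\eqref{cell2} and \eqref{cell3}. Equation \eqref{cell2p} is \eqref{cell2}
written for $\Psi_k=\mu_0\Phi_k$.

\begin{lem}[Unique solvability]\label{L:cell}
For $0\leq\mu\leq+\infty$, problem $({\rm C}_{\mu,\xi})$ has exactly one
solution $\Phi^\mu_\xi$. It is linear in $\xi$, and
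$\|\Phi^\mu_\xi\|_\cV\leq|\xi|/\lambda$.
\end{lem}

\begin{proof}
For $\mu=+\infty$, apply the Lax-Milgram theorem in $V$. Let $\mu<+\infty$, let
$\cP_n$ consist of the elements of $\cP$ of degree at most $n$, and let
$\Pi_n\colon\cV\to\cP_n$ be the Fourier truncation. Since
$\int_Y\eta\,\partial_s\eta=0$ for $\eta\in\cP$, problem \eqref{cell} posed in
$\cP_n$ is coercive. It has a solution of norm at most $|\xi|/\lambda$, and any
weak limit of these solutions as $n\to\infty$ solves \eqref{cell}.

If $w$ is the difference of two solutions, take $\eta=\Pi_nw$. As
$\int_Yw\,\partial_s\Pi_nw=0$, we get
$\int_Ya\nabla_yw\cdot\nabla_y\Pi_nw=0$, and letting $n\to\infty$ gives $w=0$.
Linearity follows from uniqueness.
\end{proof}

\section{Uniform estimates and convergence}\label{S:est}

In this section we assume the hypotheses of Theorem~\ref{T:hom}. The following
lemma is the source of both the estimates and the cell problems.

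\begin{lem}[Renormalized equation, cf.~\cite{AL,CW}]\label{L:ren}
Let $h\colon\R\to\R$ be Lipschitz and piecewise $C^1$ with $h(0)=0$, and set
$G(\sigma)=\int_0^\sigma h(\theta^{[p]})\,d\theta$. Then, for all
$\zeta\in C^\infty_{\rm c}(Q)$,
\begin{equation}\label{ren}
\int_QG(u_\e)\,\partial_t\zeta
=\int_Qa^\e\nabla v_\e\cdot\nabla\bigl(h(v_\e)\zeta\bigr)
-\int_I\langle f_\e,h(v_\e)\zeta\rangle.
\end{equation}
If $h$ is nondecreasing, then, for a.e.\ $t\in I$,
\begin{equation}\label{en}
\int_\Omega G(u_\e(t))+\lambda\int_0^t\!\!\int_\Omega h'(v_\e)|\nabla v_\e|^2
\leq\int_\Omega G(u^0)+\int_0^t\langle f_\e,h(v_\e)\rangle.
\end{equation}
\end{lem}

\begin{proof}
We drop the index $\e$. Identity \eqref{ren} is linear in $h$ and in $\zeta$,
and $h(\sigma)+K\sigma$ is nondecreasing for large $K$. So we may assume that
$h$ is nondecreasing and $\zeta\geq0$. Put $u(t)=u^0$ for $t<0$, so that
$u\in W^{1,2}(-1,T;H^{-1}(\Omega))$, and write
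$D_\tau w(t)=(w(t+\tau)-w(t))/\tau$. Since $G$ is convex and $G'(u)=h(v)$,
\begin{equation}\label{cvx}
D_\tau G(u)\geq h(v)D_\tau u\ \text{ if }\tau>0,\qquad
D_\tau G(u)\leq h(v)D_\tau u\ \text{ if }\tau<0.
\end{equation}
All terms are integrable, since $|G(u)|\leq C|u|^{p+1}$ and
$|h(v)|\leq C|u|^p$. Moreover, $h(v)\in L^2(I;H^1_0(\Omega))$. Between
$H^{-1}\cap L^{p+1}$ and $H^1_0\cap L^{(p+1)/p}$ the pairing is the integral
over $\Omega$, because $C^\infty_{\rm c}(\Omega)$ is dense in the latter space.
Finally, $D_\tau u\to\partial_tu$ in $L^2(0,t;H^{-1}(\Omega))$ as $\tau\to0$,
for each $t<T$.

Multiply \eqref{cvx} by $\zeta$, integrate over $Q$, and move the difference
quotient on the left-hand sides onto $\zeta$. The limits $\tau\to0_+$ and
$\tau\to0_-$ give opposite inequalities, so that
\[
-\int_QG(u)\,\partial_t\zeta=\int_I\langle\partial_tu,h(v)\zeta\rangle.
\]
By the equation, this is \eqref{ren}. Next, integrate the second inequality in
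\eqref{cvx} over $\Omega\times(0,t)$ to get
\[
\frac1{|\tau|}\int_{t-|\tau|}^t\int_\Omega G(u)-\int_\Omega G(u^0)
\leq\int_0^t\langle D_\tau u,h(v)\rangle.
\]
Letting $\tau\to0_-$ and using the equation and (H1), we obtain \eqref{en} at
each Lebesgue point of $t\mapsto\int_\Omega G(u(t))$.
\end{proof}

\begin{lem}[Uniform estimates]\label{L:bdd}
The sequence $(v_\e)$ is bounded in $L^2(I;H^1_0(\Omega))$. The sequence
$(u_\e)$ is bounded in $L^\infty(I;L^{p+1}(\Omega)\cap L^2(\Omega))$ and in
$W^{1,2}(I;H^{-1}(\Omega))$.
\end{lem}

\begin{proof}
Inequality \eqref{en} with $h(\sigma)=\sigma$ and Young's inequality give
\[
\frac{\|u_\e(t)\|_{L^{p+1}}^{p+1}}{p+1}
+\frac\lambda2\int_0^t\|\nabla v_\e\|_{L^2}^2
\leq\frac{\|u^0\|_{L^{p+1}}^{p+1}}{p+1}
+\frac1{2\lambda}\|f_\e\|^2_{L^2(I;H^{-1})}.
\]
The equation then bounds $\partial_tu_\e$. Only the $L^2(\Omega)$ bound for
$p<1$ remains. In that case $h(\sigma)=T_K(\sigma^{[1/p]})$ is Lipschitz for
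each $K>0$, and $T_K(\sigma)^2\leq2G(\sigma)\leq\sigma^2$. By \eqref{en}, the
finite number $M=\|T_K(u_\e)\|_{L^\infty(I;L^2)}$ satisfies
\[
M^2\leq\|u^0\|_{L^2}^2+2M\|f_\e\|_{L^1(I;L^2)}.
\]
Hence $M$ is bounded independently of $K$ and $\e$. Now let $K\to\infty$.
\end{proof}

\begin{lem}[Weak and strong convergences]\label{L:conv}
There is $u_0$ with the regularity stated in Theorem~\ref{T:hom} such that,
along a subsequence, \eqref{c1} and \eqref{c2} hold, $v_\e\to v_0$ in $L^1(Q)$,
and $u_\e\to u_0$ in $C(\overline I;H^{-1}(\Omega))$ and weakly in
$W^{1,2}(I;H^{-1}(\Omega))$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:bdd}, the maps $u_\e\colon\overline I\to H^{-1}(\Omega)$ are
equicontinuous. They take values in a fixed closed ball of $L^2(\Omega)$, which
is compact in $H^{-1}(\Omega)$. By Ascoli's theorem, a subsequence converges in
$C(\overline I;H^{-1}(\Omega))$. Its limit $u_0$ takes values in the same ball
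and is therefore weakly continuous in $L^2(\Omega)$.

Let $q=(p+1)/2$. For $\sigma,\tau\in\R$, the Cauchy-Schwarz inequality gives
\[
|\sigma^{[q]}-\tau^{[q]}|^2
=q^2\Bigl(\int_\tau^\sigma|\theta|^{(p-1)/2}\,d\theta\Bigr)^2
\leq\frac{q^2}p(\sigma-\tau)(\sigma^{[p]}-\tau^{[p]}).
\]
Consequently,
\[
\int_Q|u_\e^{[q]}-u_{\e'}^{[q]}|^2
\leq\frac{q^2}p\int_I\langle u_\e-u_{\e'},v_\e-v_{\e'}\rangle
\leq C\|u_\e-u_{\e'}\|_{C(\overline I;H^{-1})}\to0
\]
as $\e,\e'\to0$. So $(u_\e^{[q]})$ converges in $L^2(Q)$. By the continuity of
power maps between Lebesgue spaces, $u_\e\to u_0$ in $L^{p+1}(Q)$ and
$v_\e\to v_0$ in $L^{(p+1)/p}(Q)$. The remaining assertions follow from the
bounds of Lemma~\ref{L:bdd}, by weak compactness and by interpolation in $t$.
\end{proof}

\section{Proof of main results}\label{S:pf}

\subsection{Proof of Theorem \ref{T:hom}}

Lemmas~\ref{L:conv} and~\ref{L:ts}(ii) provide $u_0$, $z$ and a subsequence for
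which \eqref{c1} and \eqref{c2} hold, $u_0(0)=u^0$, and
\begin{equation}\label{grad}
\nabla v_\e\wtts\nabla v_0+\nabla_yz.
\end{equation}
As $a$ is bounded, Lemma~\ref{L:ts}(i) yields \eqref{c3} and shows that
$a^\e\nabla v_\e\to j_{\rm hom}$ weakly in $[L^2(Q)]^N$. Each term of the
equation in \eqref{eq} thus converges weakly in $L^2(I;H^{-1}(\Omega))$, and
\eqref{homeq} follows. \qed

\subsection{Proof of Theorem \ref{T:mat}}

Let $(u_0,z)$ be as in Theorem~\ref{T:mat}. Applying Theorem~\ref{T:hom} to the
given subsequence, we see that this pair has all the properties stated there.
Since $a^{-1}$ is bounded, \eqref{c3} and Lemma~\ref{L:ts}(i) give
\eqref{grad}. By \eqref{c2}, $v_\e\to v_0$ in measure. Define
\[
\mu(x,t)=0\ \text{ if } r<2,\qquad \mu(x,t)=\mu_0(x,t)\ \text{ if } r=2,\qquad
\mu(x,t)=+\infty\ \text{ if } r>2.
\]

\begin{lem}[The corrector where the limit is nonzero]\label{L:nonzero}
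For a.e.\ $(x,t)\in[u_0\neq0]$, the function $z(x,t,\cdot,\cdot)$ solves
$({\rm C}_{\mu,\xi})$ with $\mu=\mu(x,t)$ and $\xi=\nabla v_0(x,t)$.
\end{lem}

\begin{proof}
We use Lemma~\ref{L:ren} with $h(\sigma)=\sigma e^{-\sigma^2}$. A change of
variable shows that
\[
G(u_\e)=H(v_\e),\quad\text{where}\quad
H(\sigma)=\frac1p\int_0^\sigma\theta^{[1/p]}e^{-\theta^2}\,d\theta.
\]
The functions $h$, $h'$, $H$ and $H'$ are bounded and continuous on $\R$. In
particular, $h(v_\e)$, $H(v_\e)$ and $H'(v_\e)$ converge in $L^2(Q)$ to
$h(v_0)$, $H(v_0)$ and $H'(v_0)$. Note also that
\begin{equation}\label{ratio}
h(v_0)\neq0\quad\text{and}\quad H'(v_0)=\mu_0\,h(v_0)\quad\text{on }[u_0\neq0].
\end{equation}

Fix $\varphi\in C^\infty_{\rm c}(Q)$ and $\eta\in\cP$. Put
$B=\nabla_y\Delta_y^{-1}\partial_s\eta\in\cP^N$, so that
$\dv_yB=\partial_s\eta$. The test function $\zeta=\e\varphi\eta^\e$ satisfies,
uniformly in $Q$,
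\[
\zeta=O(\e),\qquad
\nabla\zeta=\varphi\,(\nabla_y\eta)^\e+O(\e),\qquad
\partial_t\zeta=\e^{2-r}\varphi\,\dv(B^\e)+O(\e).
\]
Insert it in \eqref{ren}. The terms $h'(v_\e)a^\e\nabla v_\e\cdot\nabla v_\e$
and $f_\e h(v_\e)$ are bounded in $L^1(Q)$ and are multiplied by $\zeta$, so
they contribute $O(\e)$. After an integration by parts in $x$ on the left-hand
side, we get
\begin{equation}\label{key}
\e^{2-r}L_\e=R_\e+O(\e),
\end{equation}
where
\begin{align*}
L_\e&=-\int_Q\bigl(\varphi H'(v_\e)\nabla v_\e+H(v_\e)\nabla\varphi\bigr)
\cdot B^\e,\\
R_\e&=\int_Q\varphi\,h(v_\e)\,a^\e\nabla v_\e\cdot(\nabla_y\eta)^\e.
\end{align*}
Both integrals converge, by \eqref{grad}, Lemma~\ref{L:ts}(i) and the
Riemann-Lebesgue lemma. Since $B$ has zero mean, their limits are
\begin{align*}
L&=-\int_{Q\times Y}\varphi H'(v_0)\nabla_yz\cdot B
=\int_Q\varphi\,H'(v_0)\int_Yz\,\partial_s\eta,\\
R&=\int_Q\varphi\,h(v_0)\int_Ya\,(\nabla v_0+\nabla_yz)\cdot\nabla_y\eta.
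\end{align*}
We now read off the three cases from \eqref{key}.
\begin{itemize}
\item If $r<2$, then $R=0$.
\item If $r=2$, then $R=L$.
\item If $r>2$, then $L=0$. If in addition $\eta$ is independent of $s$, then
$B=0$, so that $L_\e=0$ and $R=0$.
\end{itemize}
Since $\varphi$ is arbitrary and $\cP$ has a countable basis, the corresponding
identities between integrals over $Y$ hold for all $\eta$ at a.e.\ point
$(x,t)$. On $[u_0\neq0]$ we divide them by $h(v_0)$ and use \eqref{ratio}. For
$r\leq2$ this gives \eqref{cell}. For $r>2$ the first identity becomes
$\int_Yz\,\partial_s\eta=0$ for all $\eta\in\cP$. As $z$ has zero mean in $y$,
it is then independent of $s$, and the second identity shows that it solves
$({\rm C}_{\infty,\xi})$.
\end{proof}

\begin{lem}[The corrector where the limit vanishes]\label{L:zero}
For a.e.\ $(x,t)\in[u_0=0]$, one has $\nabla v_0(x,t)=0$ and
$z(x,t,\cdot,\cdot)=0$.
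\end{lem}

\begin{proof}
Take $h=T_\delta$ in \eqref{en}. Since $0\leq G(\sigma)\leq\delta|\sigma|$, we
obtain
\[
\lambda\int_{[|v_\e|<\delta]}|\nabla v_\e|^2
\leq\delta\left(\|u^0\|_{L^1(\Omega)}+\|f_\e\|_{L^1(Q)}\right)\leq C\delta.
\]
Let $E=[u_0=0]$. By the Cauchy-Schwarz inequality,
\[
\int_E|\nabla v_\e|\leq C\delta^{1/2}
+\|\nabla v_\e\|_{L^2(Q)}\,\bigl|E\cap[|v_\e|\geq\delta]\bigr|^{1/2}.
\]
The last term tends to zero with $\e$, because $v_\e\to0$ in measure on $E$. As
$\delta$ is arbitrary, $\nabla v_\e\to0$ in $L^1(E)$. Apply
Lemma~\ref{L:ts}(i) to \eqref{grad}, with bounded $\varphi$ vanishing outside
$E$. It follows that $\nabla v_0+\nabla_yz=0$ a.e.\ in $E\times Y$. Averaging
in $y$ gives $\nabla v_0=0$ on $E$, and then $z=0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mat}]
By Lemma~\ref{L:cell}, the functions $\Phi_k$ in (i)--(iii) are well defined,
and $\Phi_k=\Phi^{\mu(x,t)}_{e_k}$ on $[u_0\neq0]$. On this set the identity
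$z=\sum_k(\partial_{x_k}v_0)\Phi_k$ follows from Lemmas~\ref{L:nonzero}
and~\ref{L:cell}. On $[u_0=0]$ both of its sides vanish by Lemma~\ref{L:zero}.
Inserting it in the definition of $j_{\rm hom}$ proves \eqref{rep}. For the
regularity of $\Phi_k$ when $r=2$, see Appendix~\ref{A:reg}.

Let $r\neq2$. Then $\mu\in\{0,+\infty\}$ and $a_{\rm hom}$ are constant. By
density we may test $({\rm C}_{\mu,\xi})$ with its own solution, which gives
\[
a_{\rm hom}\xi\cdot\xi
=\int_Ya\,(\xi+\nabla_y\Phi^\mu_\xi)\cdot(\xi+\nabla_y\Phi^\mu_\xi)
\geq\lambda|\xi|^2.
\]
Uniqueness now follows by the classical $H^{-1}$ method (cf.~\cite{Br}). The
operator $A=-\dv(a_{\rm hom}\nabla\,\cdot\,)$ is a coercive isomorphism from
$H^1_0(\Omega)$ onto $H^{-1}(\Omega)$. It is symmetric because its coefficients
are constant. If $u_0$ and $\tilde u_0$ are two limits, then
$w=u_0-\tilde u_0$ satisfies $\partial_tw=-A(v_0-\tilde v_0)$ and $w(0)=0$, by
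\eqref{homeq} and \eqref{rep}. Hence
\[
\frac12\frac d{dt}\langle w,A^{-1}w\rangle
=-\int_\Omega(u_0-\tilde u_0)(v_0-\tilde v_0)\leq0,
\]
so $w=0$. Then \eqref{rep} determines $z$. By Theorem~\ref{T:hom}, every
subsequence has a further subsequence converging to this one pair, so the whole
sequence converges.
\end{proof}

\appendix

\section{Regularity of solutions to cell problems}\label{A:reg}

We prove the last assertions of Theorem~\ref{T:mat}. Let
$\cW=\cV\cap W^{1,2}(J;V^*)$. By the Lions-Magenes lemma
\cite[Chapter III, Lemma 1.2]{Te}, each $w\in\cW$ belongs to
$C(\overline J;L^2(\square)/\R)$, and the derivative of
$\|w(s)\|^2_{L^2(\square)}$ is twice the pairing of $\partial_sw(s)$ with
$w(s)$. It follows that
\begin{equation}\label{LM}
\|w\|^2_{C(\overline J;L^2(\square))}\leq3\|w\|_{W^{1,2}(J;V^*)}\|w\|_\cV.
\end{equation}

Write $\Phi^\mu=\Phi^\mu_{e_k}$ and
$\widetilde\Phi^\mu=\Phi^\mu-\int_0^1\Phi^\mu\,ds$. Both have norm at most
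$1/\lambda$ in $\cV$. For $0<\mu<+\infty$, \eqref{cell} says that
$\mu\,\partial_s\Phi^\mu=\dv_y(a[\nabla_y\Phi^\mu+e_k])$ as $V^*$-valued
distributions on $\T$. Hence $\Phi^\mu\in\cW$,
$\Phi^\mu|_{s=0}=\Phi^\mu|_{s=1}$, and
$\mu\|\partial_s\Phi^\mu\|_{L^2(J;V^*)}\leq1+1/\lambda$. Using \eqref{LM}, and
for $\widetilde\Phi^\mu$ also the Poincar\'e-Wirtinger inequality in $s$, we get
\begin{equation}\label{bounds}
\begin{aligned}
\|\mu\Phi^\mu\|_{W^{1,2}(J;V^*)}
+\|\mu^{1/2}\Phi^\mu\|^2_{C(\overline J;L^2(\square))}&\leq C(1+\mu),\\
\|\mu\widetilde\Phi^\mu\|_{W^{1,2}(J;V^*)}
+\|\mu^{1/2}\widetilde\Phi^\mu\|^2_{C(\overline J;L^2(\square))}&\leq C,
\end{aligned}
\end{equation}
with $C$ independent of $\mu$. For $\mu=0$ the left-hand sides vanish.

It remains to check measurability in $(x,t)$. If $\mu_n\to\mu<+\infty$, every
weak limit point of the bounded sequence $(\Phi^{\mu_n})$ solves
$({\rm C}_{\mu,e_k})$. By uniqueness, $\mu\mapsto\Phi^\mu$ is weakly continuous
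from $[0,+\infty)$ into $\cV$. On $(0,+\infty)$ it is locally bounded in $\cW$,
and so weakly continuous into $\cW$ as well. These spaces are separable. By
Pettis's theorem, $(x,t)\mapsto\Phi^{\mu_0(x,t)}$ is strongly measurable from
$[\mu_0<+\infty]$ into $\cV$, and from $[0<\mu_0<+\infty]$ into $\cW$. Thus
$\Phi_k\in L^\infty(Q;\cV)$, and \eqref{bounds} yields both versions of
\eqref{reg}.

\section{Counterexamples for Remark \ref{R:comp}}\label{A:ex}

Both examples satisfy all the hypotheses of the corresponding theorems
of~\cite{AO1}.

\subsection{The limit need not be locally Lipschitz in time}
Let $a$ be the identity matrix. Let $\phi\geq0$ be a standard bump function
supported in $\Omega$, so that $\phi,\phi^p\in C^\infty_{\rm c}(\Omega)$. Choose
$g\in W^{1,2}(I)$ with $g\geq1$ and $g'$ essentially unbounded near $T/2$. Take
smooth positive $g_\e\to g$ in $W^{1,2}(I)$ with $g_\e(0)=g(0)$. Then
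$u_\e=g_\e\phi$ solves \eqref{eq} with the smooth forcing terms
$f_\e=g_\e'\phi-g_\e^p\Delta\phi^p$, which converge in
$L^2(I;L^\infty(\Omega))$. The limit $u_0=g\phi$ does not belong to
$W^{1,\infty}_{\rm loc}((0,T];H^{-1}(\Omega))$.

\subsection{The weighted bounds need not be global}
Let $r=2$, $p\in(0,2)\setminus\{1\}$, $f_\e=0$ and
$u^0\in L^3(\Omega)\setminus L^\infty(\Omega)$. Let $a=a(y)$ be smooth and
symmetric with $\dv_y(ae_k)\not\equiv0$. By uniqueness, $\Phi^\mu_{e_k}$ is the
same nonzero function of $y$ for all $\mu$. So either inclusion in \eqref{reg}
with $S=[\mu_0<+\infty]$ would force $\mu_0\in L^\infty(S)$.

If $p<1$, this means $u_0\in L^\infty(Q)$. Weak continuity at $t=0$ then gives
$u^0\in L^\infty(\Omega)$, a contradiction. If $p>1$, it means that
$|v_0|\geq\delta$ a.e.\ on $[v_0\neq0]$ for some $\delta>0$. Then
$T_\delta(v_0)\in L^2(I;H^1_0(\Omega))$ takes only the values $0$ and
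$\pm\delta$, so its gradient vanishes. Hence $v_0=0$, which contradicts
$u^0\neq0$.

\end{document}
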